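\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\U}{{\rm U}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\lp}[1]{\langle #1\rangle}
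\newcommand{\es}{\epsilon}

\begin{document}

\title[Integrable representations of affine superalgebras]
{Integrable representations of affine superalgebras with arbitrary weight multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Zhang classified the irreducible zero-level integrable modules with finite dimensional weight spaces for $\hat A(m,n)$ ($m\ne n$) and $\hat C(m)$. We remove the condition on the weight spaces. Every irreducible zero-level integrable module for these superalgebras is a highest or a lowest weight module, and new modules of both kinds occur. For the affine superalgebras of type II we prove that every such module is a loop module, so that finite multiplicities are automatic. We also describe the irreducible integrable modules of nonzero level when the even subalgebra has more than one simple ideal.
\end{abstract}
\maketitle

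\section{Introduction}

Let $\fg$ be a basic classical simple Lie superalgebra over $\C$ \cite{k77}, with Cartan subalgebra $\fh$ and even invariant form $(\cdot|\cdot)$, and put $L=\C[t,t^{-1}]$. The untwisted affine superalgebra of $\fg$ is
\[
G=\hat\fg=G'\oplus\C d,\qquad G'=\fg\otimes L\oplus\C c .
\]
Here $c$ is central and, with $x(m)=x\otimes t^m$,
\[
[x(m),y(n)]=[x,y](m+n)+m\delta_{m+n,0}(x|y)c,\qquad [d,x(m)]=mx(m).
\]
A module for $G$ (resp.\ $G'$) is \emph{integrable} if $\fh\oplus\C c\oplus\C d$ (resp.\ $\fh\oplus\C c$) acts diagonally, and $x(m)$ acts locally nilpotently for all even root vectors $x$ and all $m$. On an irreducible integrable module $c$ acts by a scalar, the level.

For ordinary affine algebras, the irreducible integrable modules with finite dimensional weight spaces were determined by Chari and Pressley \cite{ch86,cp86}. At level zero they are the loop modules. Rao and Zhao \cite{rz04} extended this to the affine superalgebras other than $\hat A(m,n)$ ($m\ne n$) and $\hat C(m)$. Wu and Zhang \cite[Theorem 5.1]{wz} settled these two series. Their modules are highest weight modules, attached to evaluation data for the semisimple part of $\fg_{\bar0}$ and to a linearly recurrent sequence $\tau$ for its centre.

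Later work treats twisted superalgebras \cite{kry} and modules which are not integrable \cite{cfr,y}. In particular, \cite{cfr} obtains the bounded modules of type I by Kac induction. All these classifications assume that the weight spaces are finite dimensional, and in \cite{ch86,rz04,wz} it is this assumption that produces a highest weight vector. Irreducible modules with infinite multiplicities were constructed in \cite{cp87,cf}, and for Lie algebras Li \cite{li} classified the integrable ones in a special category.

In this paper we make no assumption on the weight spaces. The main result is Theorem \ref{thm:main}. For $\hat A(m,n)$ ($m\ne n$) and $\hat C(m)$, the irreducible zero-level integrable modules are the modules of \cite{wz} together with two new families. One consists of highest weight modules for which $\tau$ satisfies no recurrence. The other consists of their lowest weight counterparts, which are not highest weight modules for the triangular decomposition of \cite{wz}. For superalgebras of type II nothing new appears, so the theorem of \cite{rz04} holds without its finiteness hypothesis.

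Most affine superalgebras have no integrable modules of nonzero level with finite multiplicities. Without that restriction such modules exist, and Theorem \ref{thm:nonzero} describes them. The series $\hat A(n,n)$ is not covered in this paper.

The paper is arranged as follows. Section \ref{sect:mod} constructs the modules. Section \ref{sect:generic} studies tensor products with evaluation modules at generic points. In Section \ref{sect:split} we deduce that, unless odd elements act freely, the action splits into parts located at $t=0$, at $t=\infty$, and at finitely many other points. Section \ref{sect:structure} analyses these parts, and Section \ref{sect:main} contains the classification. We need the corresponding statements for the even subalgebra, and prove them along the way.

Our method differs from those of \cite{rz04,wz}. Lemma \ref{lem:li} is Li's construction from \cite{li}. The last step of Section \ref{sect:generic} is modelled on Kashiwara's lemma for $D$-modules, and Lemma \ref{lem:deep} is a variant of the usual argument with odd reflections.

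\section{Loop modules and their generalisations}\label{sect:mod}

\subsection{Notation}
We assume that $\fg_{\bar1}\ne0$ and that $\fg$ is not $A(n,n)$. Put $\fg_{ss}=[\fg_{\bar0},\fg_{\bar0}]$ and $\fh_{ss}=\fh\cap\fg_{ss}$. If $\fg$ is of \emph{type I}, that is, $A(m,n)$ or $C(m)$, then $\fg_{\bar0}=\fg_{ss}\oplus\C z$ and $\fg_{\bar1}=\fg_{+1}\oplus\fg_{-1}$. Here $z$ acts by $\pm1$ on $\fg_{\pm1}$, which is abelian and irreducible over $\fg_{ss}$. Otherwise $\fg$ is of \emph{type II}; then $\fg_{\bar0}=\fg_{ss}$ and $\fg_{\bar1}$ is irreducible. In all cases the $\fh_{ss}$-weights of an irreducible summand of $\fg_{\bar1}$ are nonzero and have multiplicity one.

Submodules are $\Z_2$-graded, brackets are super brackets, and modules are considered up to change of parity. We write $x\lp Q=x\otimes Q$, so that
\begin{equation}\label{eq:bracket}
[x\lp Q,y\lp R]=[x,y]\lp{QR}+(x|y)\Res(R\,\partial Q)\,c ,
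\end{equation}
where $\partial=d/dt$ and $\Res$ is the coefficient of $t^{-1}$.

For a finite dimensional $\fg$-module $F$ and $a\in\C^*$, let $F(a)$ be the $G'$-module on which $x\lp Q$ acts as $Q(a)x$ and $c$ acts as zero. An \emph{evaluation module} is a finite tensor product of such modules. For a $G'$-module $M$ and $b\in\C$, the space $M\otimes L$ is a $G$-module with
\[
x(m)(v\otimes t^s)=x(m)v\otimes t^{m+s},\qquad d(v\otimes t^s)=(s+b)\,v\otimes t^s .
\]
A \emph{loop module} is an irreducible submodule of $M\otimes L$ with $M$ an irreducible evaluation module.

\subsection{Highest and lowest weight modules}
Let $\fg$ be of type I, and let $W$ be an irreducible integrable $G'_{\bar0}$-module. Let $\fg_{\pm1}\otimes L$ act on $W$ by zero and induce to $G'$. The result is integrable and has a unique irreducible quotient $V^\pm(W)$. The eigenvalues of $z$ on an irreducible integrable $G'$-module lie in one coset of $\Z$. By the PBW theorem, the module is of the form $V^+(W)$ (resp.\ $V^-(W)$) exactly when they are bounded above (resp.\ below), and $W$ is then the extreme eigenspace.

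Call $\psi\in(\fh\otimes L)^*$ \emph{dominant} if
\[
\psi(h(m))=\sum_{j=1}^k a_j^m\lambda_j(h)\qquad(h\in\fh_{ss},\ m\in\Z)
\]
for some distinct $a_j\in\C^*$ and dominant integral weights $\lambda_j$ of $\fg_{ss}$. No condition is imposed on the restriction $\tau$ of $\psi$ to $z\otimes L$. Let $W(\psi)$ be the evaluation module for $\fg_{ss}\otimes L$ with these points and highest weights, with $z\otimes L$ acting by $\tau$. Let $w$ be its highest weight vector, and put $V^\pm(\psi)=V^\pm(W(\psi))$.

\begin{definition}
We denote by $\hat V^\pm(\psi,b)$ the $G$-submodule of $V^\pm(\psi)\otimes L$ generated by $w\otimes1$, and by $\Gamma_\psi$ the submonoid of $\Z$ generated by the $m$ with $\psi(\fh\otimes t^m)\neq0$.
\end{definition}

If $\psi(\fh_{ss}\otimes L)\ne0$, then $\Gamma_\psi$ contains integers of both signs and is therefore a group.

\begin{proposition}\label{prop:modules}
Let $\psi$ be dominant.
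\begin{enumerate}
\item $\hat V^\pm(\psi,b)$ is integrable of level zero. It is irreducible if and only if $\Gamma_\psi$ is a group.
\item If $\tau(z\otimes I)=0$ for a nonzero ideal $I$ of $L$, then $V^\pm(\psi)$ is finite dimensional.
\item Otherwise $\hat V^\pm(\psi,b)$ has an infinite dimensional weight space, and the eigenvalues of $z$ on it are unbounded below for the sign $+$ and above for the sign $-$.
\end{enumerate}
\end{proposition}
\begin{proof}
The $\fh$-weight space of $V^\pm(\psi)$ containing $w$ is $\C w$. Hence every nonzero submodule of $V^\pm(\psi)\otimes L$ contains some $w\otimes t^j$. The submodule generated by this vector contains $w\otimes t^i$ exactly when $i\in j+\Gamma_\psi$. This gives (1). In (2) we may shrink $I$ so that $\fg_{\bar0}\otimes I$ kills $W(\psi)$. Then $V^\pm(\psi)$ is a quotient of a finite dimensional module induced within $\fg\otimes L/I$.

For (3), take the sign $+$. Let $x\in\fg_{+1}$ and $y\in\fg_{-1}$ be root vectors for opposite roots. Then $h=[x,y]$ commutes with $x$ and $y$, and $h\notin\fh_{ss}$. The radical of the form $\psi(h\lp{QR})$ on $L$ is an ideal, which is zero by the hypothesis on $\tau$. Since
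\[
x\lp{Q_1}\cdots x\lp{Q_l}\,y\lp{R_1}\cdots y\lp{R_l}w=\pm\det\big(\psi(h\lp{Q_iR_j})\big)w,
\]
the exterior algebra $\Lambda(y\otimes L)$ acts freely on $w$. So the eigenvalues of $z$ are unbounded below, and the vectors $y(m)y(-m)(w\otimes1)$ with $m>0$ are linearly independent.
\end{proof}

The irreducible modules arising in case (2) are those of \cite{wz}.

\section{Relations at generic points}\label{sect:generic}

In Sections \ref{sect:generic}--\ref{sect:structure} we also allow $\fg$ to be a reductive Lie algebra with a nondegenerate invariant form. We fix a simple ideal $\fj$ and write $\fg=\fj\oplus\fj'$, so that $\fj=\fg$ in the super case. Put $\fk=[\fj_{\bar0},\fj_{\bar0}]$. Finite dimensional $\fj$-modules are assumed to be weight modules, with $\fj'$ acting by zero. Throughout, $V$ is an irreducible integrable $G'$-module of any level. It has countable dimension, so its even endomorphisms are scalars by Dixmier's lemma.

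\subsection{Reductions}
A \emph{reduction} of $V$ is an irreducible quotient $V'$ of $E\otimes V$, where $E$ is an evaluation module for $\fj$. The quotient map is part of the data, and it yields an embedding $V\subset E^*\otimes V'$. A reduction of a reduction is a reduction. As $E\otimes V$ is finitely generated, each of its nonzero quotients has an irreducible quotient.

\begin{definition}
We call $V$ \emph{free} if there are an irreducible $\fk$-summand $\fu$ of $\fg_{\bar1}$ and a nonzero $\fk\otimes L$-submodule $W\subset V$ such that the ordered monomials in a basis of $\fu\otimes L$ define an injective map $\Lambda(\fu\otimes L)\otimes W\to V$. If $\fg$ is a Lie algebra, no module is free.
\end{definition}

Fix a finite dimensional $\fj$-module $F$, and let $\cT_\ell=F^{\otimes\ell}\otimes\C(u_1,\dots,u_\ell)$. On it $x(m)$ acts by $\sum_iu_i^mx^{(i)}$, where $x^{(i)}$ acts in the $i$-th factor. We write $F(u)$ for $\cT_1$. Subspaces of $\cT_\ell$ and submodules of $\cT_\ell\otimes V$ are linear over the function field. By the Vandermonde determinant, a subspace of $\cT_\ell$ is stable under $x\otimes L$ if and only if it is stable under all the $x^{(i)}$.

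Let $\cM\subset\cT_\ell\otimes V$ be a submodule. For a reduction $V'$, let $\cM_{V'}$ be the image of $E\otimes\cM$ in $\cT_\ell\otimes V'$. We call $\cM$ \emph{robust} if $\cM_{V'}$ is a proper submodule for every reduction $V'$. Then every $\cM_{V'}$ is robust too. The goal of this section is the following result.

\begin{proposition}\label{prop:key}
Suppose that no reduction of $V$ is free, and let $\cM$ be a submodule of $F(u)\otimes V$. Assume either that $F$ is irreducible and $\cM\neq0$, or that $\cM$ contains $\xi\otimes v$, where $\xi$ is an even generator of $F$ and $0\ne v\in\C(u)\otimes V$. Then $\cM$ is not robust.
\end{proposition}

\subsection{Three lemmas}
Fix $\ell$ and write $\cT=\cT_\ell$ and $\cT^s=\cT_{\ell s}$. We view $\cT^s$ as $s$ \emph{blocks} with disjoint sets of variables. Juxtaposition denotes the product $\cT^s\otimes_\C\cT^{s'}\to\cT^{s+s'}$.

For a submodule $\cM\subset\cT\otimes V$, let $\cM^s\subset\cT^s\otimes V$ be the span of the $s$ subspaces obtained by placing $\cM$ in one block and the factor $V$, with arbitrary entries in the other blocks. We write $\xi\equiv0$ for $\xi\in\cM^s$. This relation is preserved by $G'$, by signed permutations of the blocks, and by adding blocks.

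For $\ba\in(\C^*)^\ell$ put $\cT(\ba)=F(a_1)\otimes\cdots\otimes F(a_\ell)$. Let $\cM(\ba)\subset\cT(\ba)\otimes V$ be the submodule of values at $\ba$ of those elements of $\cM$ which are regular there. ``Very general'' means outside a countable union of proper subvarieties.

\begin{lemma}\label{lem:special}
Let $\cM$ be a proper submodule.
\begin{enumerate}
\item For very general $\ba$ the submodule $\cM(\ba)$ is proper.
\item Let $\xi\in\cM^s$ with $s\ge2$, and let $\ba$ be very general. For any irreducible quotient $V'$ of $(\cT(\ba)\otimes V)/\cM(\ba)$, substituting $\ba$ in the last block sends $\xi$ into $(\cM_{V'})^{s-1}$.
\item If $\cM$ is robust, then so is $\cM^s$.
\end{enumerate}
\end{lemma}
\begin{proof}
A nonzero functional vanishing on $\cM$ takes countably many rational values on a basis of $F^{\otimes\ell}\otimes V$. Evaluating them at $\ba$ gives (1). For (2), write $\xi$ as a finite sum according to the definition of $\cM^s$ and substitute. The terms with $\cM$ in the last block vanish, and the others land in $(\cM_{V'})^{s-1}$. For (3), suppose that $(\cM_{V'})^s$ is the whole space for some reduction $V'$. By (2), applied to a countable basis, the same holds with $s-1$ for a further reduction. Continuing to $s=1$ contradicts robustness.
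\end{proof}

\begin{lemma}\label{lem:elim}
Let $B$ be a complex superspace. Let $N_s\subset B^{\otimes s}\otimes V$ ($s\ge1$) be graded subspaces, not all zero, which are stable under signed permutations and satisfy $B\otimes N_s\subset N_{s+1}$. Then some $N_s$ contains a nonzero tensor $b\otimes v$ with $b\in B^{\otimes s}$ and $v\in V$ homogeneous.
\end{lemma}
\begin{proof}
Among all nonzero homogeneous elements $\sum_{j=1}^kb_j\otimes v_j$ of all the $N_s$, with $b_j$ and $v_j$ homogeneous, take one with $k$ least. Then $N_{2s}$ contains $\sum_jb_k\otimes b_j\otimes v_j$ and $\sum_j\pm b_j\otimes b_k\otimes v_j$. Their sum or difference is $\sum_{j<k}(b_k\otimes b_j\pm b_j\otimes b_k)\otimes v_j$. If $k>1$, this is nonzero and shorter.
\end{proof}

Call a homogeneous $p\in\cT^k$ \emph{nilpotent} if $p^s\otimes v\equiv0$ for some $s$ and some nonzero $v\in V$.

\begin{lemma}\label{lem:nil}
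If $p$ is nilpotent, then for every $v\in V$ there is an $s$ with $p^s\otimes v\equiv0$. The nilpotent elements of $\cT^k$ of a given parity form a subspace, which is stable under $\fk^{\oplus\ell k}$.
\end{lemma}
\begin{proof}
If $p^s\otimes v\equiv0$, then $q\otimes v\equiv0$ for every product $q$ with at least $s$ factors equal to $p$. For $x\in G'$ we get
\[
\pm p^{s+1}\otimes xv=x(p^{s+1}\otimes v)-(xp^{s+1})\otimes v\equiv0 .
\]
So the first assertion follows from irreducibility. By the pigeonhole principle, linear combinations of nilpotent elements are nilpotent. If $x\in\fk$ is a root vector, then $g=\exp x(m)$ acts on $V$ and preserves $\equiv$. Thus $p^s\otimes v\equiv0$ implies $(gp)^s\otimes gv\equiv0$. The subspace is therefore stable under $g$, hence under $\log g=x(m)$, and hence under $\fk^{\oplus\ell k}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}
Suppose that $\cM$ is robust.

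\emph{Step 1.} Apply Lemma \ref{lem:elim} with $N_s=\cM^s\cap(B^{\otimes s}\otimes V)$, where $B=F(u)$ in the first case and $B=\C(u)\xi$ in the second. We obtain $\ell$, a nonzero $p_0\in\cT_\ell$ and a nonzero $v\in V$ with $p_0\otimes v\in\cM^\ell$. In both cases $p_0$ generates $\cT_\ell$ under $\fj^{\oplus\ell}$. In the first case this is because $F$ has a one dimensional highest weight space, so that $\U(\fj)$ maps onto ${\rm End}_\C F$. By Lemma \ref{lem:special}, $\cM^\ell$ is robust.

From now on $\cT=\cT_\ell$. Consider all triples $(V',\cM',v)$ in which $V'$ is a reduction of $V$, the submodule $\cM'\subset\cT\otimes V'$ is robust, and $v\in V'$ is a nonzero homogeneous vector with $p_0\otimes v\in\cM'$. Choose one for which
\[
\cN=\{p\in\cT\mid p\otimes v\in\cM'\}
\]
has the largest dimension. We have $\cN\neq\cT$, since $\cM'$ is proper.

\emph{Step 2.} We show that, for every triple with this $\cN$,
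\begin{equation}\label{eq:prime}
q_1\cdots q_s\otimes v\not\equiv0\quad\text{for all homogeneous } q_1,\dots,q_s\in\cT\setminus\cN .
\end{equation}
Otherwise take a counterexample with $s$ least; clearly $s\ge2$. By the maximality of $\cN$, the submodule generated by $\cM'$ and $q_s\otimes v$ is not robust. So there is a reduction $E\otimes V'\to V''$ such that $\cT\otimes V''$ is generated by $\cM'_{V''}$ and $q_s\otimes Y$, where $Y$ is the image of $E\otimes v$. Every $v''\in Y$ satisfies $\cN\otimes v''\subset\cM'_{V''}$ and $q_1\cdots q_s\otimes v''\equiv0$.

For very general $\ba$, the module $(\cT(\ba)\otimes V'')/\cM'_{V''}(\ba)$ is nonzero and is generated by $q_s(\ba)\otimes Y$. Let $V'''$ be an irreducible quotient of it. Some $q_s(\ba)\otimes v''$ with $v''\in Y$ homogeneous has a nonzero image $v'''$. Then $(V''',\cM'_{V'''},v''')$ is a triple with the same $\cN$. By Lemma \ref{lem:special}(2) it satisfies $q_1\cdots q_{s-1}\otimes v'''\equiv0$, contrary to the choice of $s$.

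By \eqref{eq:prime} and Lemma \ref{lem:nil}, no product of homogeneous elements outside $\cN$ is nilpotent. In particular $\cN$ is the span of the nilpotent elements of $\cT$, so it is stable under $\fk^{\oplus\ell}$. It is not stable under $\fj^{\oplus\ell}$, as it contains $p_0$. If $\fg$ is a Lie algebra, this is already a contradiction.

\emph{Step 3.} In the super case $\fg_{\bar1}$ generates $\fg$. So there are an irreducible summand $\fu$ of $\fg_{\bar1}$, an index $i$, and a parity component $\cN_0$ of $\cN$ with $\fu^{(i)}\cN_0\not\subset\cN$. Since $\fu$ is irreducible, for each root vector $y\in\fu$ there is a weight vector $p_y\in\cN_0$ for $\fh_{ss}^{\oplus\ell}$ with $y^{(i)}p_y\notin\cN$. Put
\[
W=\{w\in V'\mid\cN\otimes w\subset\cM'\}.
\]
This is a nonzero $\fk\otimes L$-submodule. We show that $\fu$ and $W$ make $V'$ free, which is the desired contradiction.

Let $B=\fu\otimes L$. Let $N_s$ consist of those $\sum y_1\otimes\cdots\otimes y_s\otimes w\in B^{\otimes s}\otimes V'$ such that
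\[
\sum(y_1p_1)\cdots(y_sp_s)\otimes w\equiv0\qquad\text{for all }p_1,\dots,p_s\in\cN_0 .
\]
Take $y_j\in B$, $p_j\in\cN_0$ and $w\in W$, and move the $y_j$ across the tensor sign one at a time. Terms in which some $p_j$ is untouched are $\equiv0$. Hence $p_1\cdots p_s\otimes y_1\cdots y_lw\equiv0$ for $l<s$, while
\[
p_1\cdots p_s\otimes y_1\cdots y_sw\equiv\sum_{\sigma\in S_s}\pm(y_{\sigma1}p_1)\cdots(y_{\sigma s}p_s)\otimes w ,
\]
with signs independent of the $p_j$. So if $\Lambda(B)\otimes W\to V'$ has a kernel, the terms of top degree of an element of the kernel give a nonzero element of some $N_s$. By Lemma \ref{lem:elim}, some $N_s$ then contains $b\otimes w\ne0$.

Expand $b=\sum(y_1\otimes\cdots\otimes y_s)\,g_{y_1\dots y_s}(t_1,\dots,t_s)$ in a basis of root vectors of $\fu$, and pick a term with nonzero coefficient $g$. Applying $b$ to $p_{y_1},\dots,p_{y_s}$ gives a nilpotent element of $\cT^s$. Its weight components for $\fh_{ss}^{\oplus\ell s}$ are nilpotent by Lemma \ref{lem:nil}. The weights of $\fu$ are nonzero and distinct, so one of these components is
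\[
g\cdot(y_1^{(i)}p_{y_1})\cdots(y_s^{(i)}p_{y_s}),
\]
with $g$ evaluated at the $i$-th variables of the $s$ blocks. This contradicts Step 2. \qed

\section{Splitting the action}\label{sect:split}

Put $\tilde\fj=\fj\otimes L\oplus\C c$. A representation of $\tilde\fj$ is \emph{restricted} (resp.\ \emph{corestricted}) if each vector is killed by $\fj\otimes t^m$ for $m\gg0$ (resp.\ $m\ll0$).

\begin{definition}\label{def:split}
We say that $V$ \emph{splits} if the action of $\tilde\fj$ is a sum $x=x^0+x^\ev+x^\infty$ of three representations with scalar levels, which supercommute with one another and with $\fj'\otimes L$, such that $x^0$ is restricted, $x^\infty$ is corestricted, and $x^\ev$ vanishes on $\fj\otimes pL\oplus\C c$ for some nonzero $p\in L$.
\end{definition}

\begin{lemma}[Li \cite{li}]\label{lem:li}
Let $x\mapsto x'$ be a representation of $\tilde\fj$ of level $c'$. Suppose that there is a nonzero $p\in L$ such that each vector is killed by $\fj\otimes pt^l$ for $l\ll0$. Then $x'=x^\ev+x^\infty$ as above, and an operator supercommuting with $x'$ supercommutes with both parts.
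\end{lemma}
\begin{proof}
Write $Q\in\C((t^{-1}))$ as $\sum_{l\le l_0}q_lpt^l$ and put $x^\infty\lp Q=\sum q_lx'\lp{pt^l}$. The sum is finite on each vector. For $R\in L$, the brackets of $y'\lp R$ and of $y^\infty\lp R$ with $x^\infty\lp Q$ both equal $[y,x]^\infty\lp{RQ}+(y|x)\Res(Q\,\partial R)c'$. Take $x^\ev=x'-x^\infty$.
\end{proof}

\begin{theorem}\label{thm:split}
If no reduction of $V$ is free, then some reduction of $V$ splits.
\end{theorem}
\begin{proof}
\emph{Step 1: a filtration.} Put $K=\C(u)$, $P=t-u$, $\cO=K[t,t^{-1}]$ and $V_K=K\otimes V\subset V((u))$. Through the expansion $P^{-1}=\sum_{i\ge0}u^it^{-i-1}$, the elements $x\lp Q$ with $Q\in\cO[P^{-1}]$ act on $V((u))$. Their brackets are given by \eqref{eq:bracket}, with a residue in $K$ which vanishes when $Q,R\in P^{-1}\C[P^{-1}]$. So $X=\U(\fj\otimes P^{-1}\C[P^{-1}])$ acts on $V((u))$.

Grade $X=\bigoplus_{n\ge0}X_n$ by pole order. Each $X_n$ is a finite dimensional $\fj$-module. Put $\cV_n=X_{\le n}V_K$ and $\cV_{-1}=0$. For $y\in\fj$, $Q\in\cO$, $\xi\in X_n$ and $v\in V_K$, we have
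\begin{equation}\label{eq:gr}
y\lp Q\,\xi v\equiv Q(u)[y,\xi]v\pm\xi\,y\lp Qv\pmod{\cV_{n-1}} .
\end{equation}

Choose an even root $\mathfrak{sl}_2$-triple $e,h,f$ in $\fj$ such that ${\rm ad}\,h$ has eigenvalues in $\{0,\pm1,\pm2\}$, with one dimensional eigenspaces for $\pm2$. One may take the highest root for a Lie algebra, any even root for $A(m,n)$, a long root of the symplectic ideal for $\mathfrak{osp}$, and the root of an ideal $\mathfrak{sl}_2$ of $\fg_{\bar0}$ in the exceptional cases. Put $\es=e\lp{P^{-1}}\in X_1$. We claim that, for some $N\ge1$,
\begin{equation}\label{eq:N}
\es^NV_K\subset\cV_{N-1}.
\end{equation}

Let $v\in V$. It is killed by powers of $f(0)$ and $e(-1)$. By \cite[Corollary 10.4]{k90}, the module it generates under these two elements is a quotient of an integrable highest weight $\widehat{\mathfrak{sl}}_2$-module, of level $k$ say. In that module the $(k+1)$-st power of the field $\sum_me(m)u^{-m-1}$ vanishes \cite[\S6.6]{ll}. Applying this to the highest weight vector gives $\es^{k+1}v=0$.

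Hence some $\es^N$ kills the finite dimensional space $\U(\fj)v$. If $v\neq0$, this space generates $V_K$ under $\fj\otimes P\cO+\fj'\otimes\cO$. By \eqref{eq:gr}, that algebra preserves the condition $\es^Nv'\in\cV_{N-1}$. This proves \eqref{eq:N}.

\emph{Step 2: choice of the reduction.} Let $F_n\subset X_n$ be the $\fj$-submodule generated by $\es^n$. Choose a composition series $0=X^0\subset X^1\subset\cdots$ of the graded $\fj$-module $X_{\le N}$ which passes through all the $X_{\le n}$ and all the $X_{<n}+F_n$. Let $F^i=X^i/X^{i-1}$. By \eqref{eq:gr} there are $G'$-homomorphisms
\[
\pi_i:F^i(u)\otimes V\twoheadrightarrow X^iV_K/X^{i-1}V_K,\qquad \varpi_n:F_n(u)\otimes V\to\cV_n/\cV_{n-1}.
\]

Let $E$ be an evaluation module. The algebra $X$ preserves $K\otimes E$, so $\xi(a\otimes v)\equiv\pm a\otimes\xi v$ modulo $E\otimes\cV_{n-1}$ for $\xi\in X_n$ and $a\in E$. By induction, $X^i(E\otimes V_K)=E\otimes X^iV_K$. Therefore the kernels of $\pi_i$ and $\varpi_n$ for a reduction $V'$ contain $(\ker\pi_i)_{V'}$ and $(\ker\varpi_n)_{V'}$. In particular \eqref{eq:N} and the vanishing of any $\pi_i$ pass to reductions.

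Replace $V$ by a reduction for which as many $\pi_i$ as possible vanish. Proposition \ref{prop:key} then shows two things. Each $\pi_i$ is zero or bijective. Moreover, if $n\le N$ and $\es^nv\in\cV_{n-1}$ for one nonzero $v\in V_K$, then $\varpi_n=0$.

Let $n\ge0$ be least with $\es^{n+1}V_K\subset\cV_n$, and put $Z=\cV_n/\cV_{n-1}$. Then $\es^n:V_K\to Z$ is injective. There are also homogeneous weight vectors $\eta_1,\dots,\eta_k\in X_n$ such that $(v_j)\mapsto\sum\eta_jv_j$ is a bijection $V_K^k\to Z$. Define $K$-linear operators $\sigma_j,\rho_j$ on $V_K$ by
\begin{equation}\label{eq:rho}
\es^nv\equiv\sum_j\eta_j\sigma_jv,\qquad \es^{n+1}v\equiv\sum_j\eta_j\rho_jv\pmod{\cV_{n-1}}.
\end{equation}
They commute with $\fj'\otimes L$.

\emph{Step 3: local fields.} Let $\Phi$ be a graded space of linear maps $\phi:V\to V((\zeta))$. Suppose that for all $x\in\fj$ and $\phi\in\Phi$ there are $x_0\phi,\,x_1\phi\in\Phi$ with
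\[
[x\lp Q,\phi]=Q(\zeta)\,x_0\phi+\partial Q(\zeta)\,x_1\phi\qquad(Q\in L).
\]

\begin{claim}
For $\phi\in\Phi$ and $v\in V$, we have in $Z((\zeta))$
\begin{equation}\label{eq:local}
\sum_j\eta_j[\rho_j,\phi]v=(n+1)\,\es^n\Big(\frac{e_0\phi}{\zeta-u}-\frac{e_1\phi}{(\zeta-u)^2}\Big)v .
\end{equation}
\end{claim}

To see this, let $\phi$ act on $V((u))$ coefficientwise. For $\xi\in X_m$ and $v'\in V_K$, the vector $\phi\,\xi v'$ is $\pm\xi\phi v'$ plus terms $g\,\xi'\phi'v'$, where $\xi'\in X_{<m}$, $\phi'\in\Phi$, and $g$ is a polynomial in $(\zeta-u)^{-1}$ expanded in powers of $u$. For $\xi=\es^{n+1}$, the terms with $\xi'$ of degree $n$ add up to $-(n+1)\es^n[\es,\phi]v'$. Here $[\es,\phi]$ is the expression in parentheses in \eqref{eq:local}.

Now write the second congruence of \eqref{eq:rho} as an equality, apply $\phi$, and multiply by a power of $\zeta-u$ large enough to make every $g$ a polynomial. The result is an identity in $\cV_{n+1}((\zeta))$. Reduce it modulo $\cV_{n-1}$, use \eqref{eq:rho} for the coefficients of $\phi v$, and divide by the power of $\zeta-u$ in $K((\zeta))$. This gives the claim.

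Let $\cR$ be the space of $K$-linear operators on $V_K$ which supercommute with $\fj\otimes P\cO$ and $\fj'\otimes L$. It is a $\fj$-module under the bracket, and $[x\lp Q,\phi]=Q(u)[x,\phi]$ for $\phi\in\cR$. After renaming $u$ as $\zeta$, the claim applies to $\Phi=\cR$, with $x_1\phi=0$. The left side of \eqref{eq:local} then lies in $\C(\zeta)\otimes_\C Z$. Multiplying by $\zeta-u$ and putting $\zeta=u$ gives $\es^n[e,\phi]v=0$. Hence $e$ kills $\cR$. As $\fj$ is simple, $\cR$ is a trivial $\fj$-module. Its even elements commute with $G'$, and so are scalars from $K$.

By \eqref{eq:gr}, each $\sigma_j$ lies in $\cR$ and thus has weight zero. The only elements of $X_n$ of $h$-weight $2n$ are the multiples of $\es^n$. Since some $\sigma_j$ is nonzero, we may assume that $\eta_1=\es^n$. Put $r=\rho_1/(n+1)$.

\emph{Step 4: the fields $x^0$.} Let $y\in\fj$ and $Q\in\cO$, and put $D=[y\lp{PQ},\es]\in\fj\otimes\cO+Kc$. We have $[[y,e],e]=-2(y|e)e/(f|e)$ and $([y,e]|e)=0$. So $[D,\es]$ is $-2(y|e)Q(u)\es/(f|e)$ plus an element of $e\otimes\cO$, and it commutes with $\es$. With $\kappa=n/(f|e)$ this gives
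\[
[y\lp{PQ},\es^{n+1}]v\equiv(n+1)\es^n\big(D-\kappa(y|e)Q(u)\big)v\pmod{\cV_{n-1}}.
\]
Apply $y\lp{PQ}$ to the second congruence of \eqref{eq:rho}, and compare the coefficients of $\eta_1$. We find that the pair $(x,s)=(e,r)$ satisfies
\begin{equation}\label{eq:S}
[y\lp{PQ},\,x\lp{P^{-1}}-s]=\kappa(y|x)Q(u)\quad\text{on }V_K,\text{ for all }y\text{ and }Q.
\end{equation}

Consider all pairs $(x,s)$ satisfying \eqref{eq:S}, where $x\in\fj$ and $s$ is a $K$-linear operator on $V_K$ commuting with $\fj'\otimes L$. They form a $\fj$-module. It maps onto the ideal generated by $e$, which is $\fj$, and the kernel is the trivial module $\cR$. All derivations of $\fj$ are inner \cite[\S5.1]{k77}, so $H^1(\fj,\fj^*)=H^1(\fj,\fj)=0$ and the extension splits. Let $x\mapsto(x,r_x)$ be an even equivariant section. Then $r_e-r\in K$.

Define operators $x^0(m)$ on $V$ by
\[
x^0(u)=\sum_mx^0(m)u^{-m-1}=x\lp{P^{-1}}-r_x:V\to V((u)).
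\]
Equivariance and \eqref{eq:S} give, for $Q\in L$,
\begin{equation}\label{eq:x0}
[x\lp Q,y^0(u)]=Q(u)[x,y]^0(u)+\kappa(x|y)\,\partial Q(u).
\end{equation}

\emph{Step 5: commutation.} By \eqref{eq:x0}, the claim applies to the span of the identity and the fields $y^0(\zeta)$. The coefficient of $\eta_1$ in \eqref{eq:local} shows that
\[
[r_x,y^0(\zeta)]=\frac{[x,y]^0(\zeta)}{\zeta-u}-\frac{\kappa(x|y)}{(\zeta-u)^2}=-\sum_{l\ge0}u^{-l-1}[x(l),y^0(\zeta)]
\]
for $x=e$ and all $y$. The elements $x$ for which this holds for all $y$ form an ideal, by equivariance. So it holds for all $x$. Substituting $r_x=\sum_{l<0}x(l)u^{-l-1}-x^0(u)$, we see that $x'(l):=x(l)-x^0(l)$ supercommutes with every $y^0(m)$. By \eqref{eq:x0}, $x^0$ is then a restricted representation of level $\kappa$, and $x'$ is a representation of level $c-\kappa$.

Finally, for $v\in V$,
\[
\sum_{l<0}x'(l)v\,u^{-l-1}=r_xv+\sum_{l\ge0}x^0(l)v\,u^{-l-1}\in V_K .
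\]
Fix $v\ne0$ and clear denominators. We get a nonzero polynomial $p$ with $x'\lp{pt^l}v=0$ for all $x\in\fj$ and $l\ll0$. The vectors with this property form a submodule, so all vectors have it. Lemma \ref{lem:li} completes the proof.
\end{proof}

\section{The structure of irreducible integrable modules}\label{sect:structure}

We shall use the following theorem of Dong, Li and Mason \cite[\S3]{dlm}. A restricted module for the affinisation of a simple Lie algebra, on which the real root vectors act locally nilpotently, is a direct sum of irreducible integrable highest weight modules. The automorphism $t\mapsto t^{-1}$, $c\mapsto-c$ turns statements on restricted modules into statements on corestricted ones.

\begin{lemma}\label{lem:parts}
If $V$ splits, then the even root vectors act locally nilpotently in each of the three parts. Each of $x^0$ and $x^\infty$ vanishes if and only if its level is zero, and both vanish unless $\fk$ is simple.
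\end{lemma}
\begin{proof}
Let $e,h,f$ be any even root triple, let $v\in V$, and put $Q=pt^l$ with $l\gg0$. Then $e^0\lp Q$, $e^\ev\lp Q$ and $f^\infty\lp{Q^{-1}}$ kill $v$. So $e^\infty\lp Q^jv=e\lp Q^jv=0$ for large $j$. The operators $e^\infty\lp Q$ and $f^\infty\lp{Q^{-1}}$ belong to an $\mathfrak{sl}_2$-triple whose third member $\bar h$ is $h^\infty(0)$ plus a constant. Applying $f^\infty\lp{Q^{-1}}^j$ gives $\bar h(\bar h+1)\cdots(\bar h+j-1)v=0$. Thus $h^\infty(0)$ is diagonalisable.

If $v$ is an eigenvector of $h^\infty(0)$ and $e(m)^jv=0$, then the top eigencomponent of this equation is $e^\infty(m)^jv=0$. The same argument applies to $e^0(m)$. Then $e^\ev(m)$ is a sum of commuting locally nilpotent operators.

If $x^0$ has level zero, it vanishes on $\fk\otimes L$ by \cite{dlm}, and hence on $\fj\otimes L$. The converse is clear. If its level $\kappa$ is nonzero, then $\kappa/(\theta|\theta)>0$ for the highest root $\theta$ of each simple ideal of $\fk$. When there are several such ideals, the numbers $(\theta|\theta)$ do not lie on one ray: two have opposite signs or, for $D(2,1;\alpha)$, their sum is zero. So $\fk$ is simple. The same holds for $x^\infty$.
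\end{proof}

\begin{lemma}\label{lem:nakayama}
Let $\fg$ be of type I, and let $B$ be a subspace of finite codimension in $\fg_{+1}\otimes L$. If $\Lambda(B)$ acts freely on a nonzero vector $v\in V$, then the eigenvalues of $z$ on $V$ are bounded below. Likewise $\fg_{-1}$ gives an upper bound.
\end{lemma}
\begin{proof}
If $v=\sum b_iv_i$ with linearly independent $b_i\in B$, then the product of the $b_i$ kills $v$. So $V/BV\ne0$. This is a module for a finite dimensional exterior algebra, and hence $\bar V=V/(\fg_{+1}\otimes L)V\neq0$. Any eigenvector of $z$, with eigenvalue $\lambda$, generates $V$. By the PBW theorem the eigenvalues of $z$ on $\bar V$ then lie in $\lambda-\Z_{\ge0}$. So any one of them is a lower bound for $\lambda$.
\end{proof}

In type I, let $\Pi_m$ denote the product of the $x(m)$, with $x$ running through a basis of $\fg_{+1}$. An exterior algebra of finite rank acts freely on a vector exactly when its top element does not kill the vector.

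\begin{lemma}\label{lem:deep}
Let $\fg$ be of type I with $\fk$ simple. Let $M\neq0$ be a restricted $G'$-module of level $\kappa\ne0$ on which the even root vectors act locally nilpotently. Then there are $v\in M$ and $a\in\Z$ with $\Pi_{a-l}\cdots\Pi_{a-1}v\ne0$ for all $l$.
\end{lemma}
\begin{proof}
Here $\fg$ is $A(0,n)$ or $C(m)$. Normalise the form to be positive on the coroots of $\fk$. Then $\kappa>0$ and $(z|z)<0$. For $x\in\fg_{+1}$ and $y\in\fg_{-1}$, invariance gives $[x,y]\in\frac{(x|y)}{(z|z)}z+\fk$.

Let $M_{a,b}$ be the subspace killed by $\fk\otimes t\C[t]$, $\fg_{+1}\otimes t^a\C[t]$ and $\fg_{-1}\otimes t^b\C[t]$. It is nonzero for large $a$ and $b$. Let $q\ge0$ be least such that $M_{a,b}\neq0$ for some $a,b$ with $a+b=q+1$. For any $a,b$ with this sum, let $M'$ be the subspace of $M_{a,b+1}$ killed by $z\otimes t^{q+1}\C[t]$. It is stable under
\[
\fg_{+1}\otimes t^{a-1},\qquad\fg_{\bar0}\otimes t^q,\qquad\fg_{-1}\otimes t^b .
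\]
The vectors of $M'$ killed by the first space form $M_{a-1,b+1}$, and those killed by the third form $M_{a,b}$. So $\Pi_{a-1}$ maps $M_{a,b}$ to $M_{a-1,b+1}$. Let $\Pi'$ be the product of a basis of $\fg_{-1}\otimes t^b$, and put $\nu=\dim\fg_{+1}$.

Suppose that $q\ge1$. On $M'$ we have $[x(a-1),y(b)]=\frac{(x|y)}{(z|z)}z(q)$, and $z(q)$ commutes with $x(a-1)$ and $y(b)$. If $z(q)$ had a kernel in $M'$, these odd operators would anticommute on it and have a common null vector. That vector would lie in $M_{a-1,b}$, contrary to the choice of $q$. So $z(q)$ is injective on $M'$. On $M_{a,b}$ the operator $\Pi'\Pi_{a-1}$ is a nonzero multiple of $z(q)^\nu$. Thus all the maps $\Pi_{a-1}:M_{a,b}\to M_{a-1,b+1}$ are injective, and we are done.

Suppose that $q=0$. Then $\fg$ acts on $M'$ through $\fg_{+1}\otimes t^{a-1}$, $\fk$ and $\fg_{-1}\otimes t^{1-a}$, with $z$ acting as $z_a=z+(a-1)(z|z)\kappa$. By the PBW theorem, $\Pi'\Pi_{a-1}$ acts on each $\fk$-isotypic component of $M_{a,1-a}$ as a polynomial of degree $\nu$ in $z_a$, which depends only on the $\fk$-type. Only finitely many types occur at level $\kappa$. Hence there is a nonzero polynomial $\pi$, independent of $a$, such that $\pi(z_a)$ kills the kernel of $\Pi_{a-1}$ on $M_{a,1-a}$.

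If no $M_{a,1-a}$ contains an eigenvector of $z$, all these kernels vanish and we are done. Otherwise start from an eigenvector $v_a\in M_{a,1-a}$. Apply to it as many basis elements of $\fg_{+1}\otimes t^{a-1}$ as possible without getting zero. This gives an eigenvector $v_{a-1}\in M_{a-1,2-a}$, and we repeat. The eigenvalue of $z$ never decreases, while $(a-1)(z|z)\kappa\to+\infty$ as $a\to-\infty$. So for $a\ll0$ we have $\pi(z_a)v_a\ne0$, and therefore $v_{a-1}=\pm\Pi_{a-1}v_a\neq0$.
\end{proof}

\begin{theorem}\label{thm:structure}
Every irreducible integrable $G'$-module $V$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $\fg$ is of type I, and the eigenvalues of $z$ are bounded above or below.
\item[(b)] $\fg$ is of type II, and some reduction of $V$ is $\Ind W:=\U(G')\otimes_{\U(G'_{\bar0})}W$ for an irreducible integrable $G'_{\bar0}$-module $W$.
\item[(c)] $V$ splits, with $x^0=0$ or $x^\infty=0$.
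\end{enumerate}
\end{theorem}
\begin{proof}
Recall that $V\subset E^*\otimes V'$ for each reduction $V'$. Suppose that some $V'$ is free. In type I, Lemma \ref{lem:nakayama} gives (a). In type II, the map $\Ind W\to V'$ is injective, hence bijective, and this gives (b).

Otherwise some $V'$ splits, by Theorem \ref{thm:split}. If $x^0=0$ on $V'$, then $E^*\otimes V'$ and its submodule $V$ satisfy the hypothesis of Lemma \ref{lem:li}, so (c) holds. The same applies if $x^\infty=0$. Assume now that both parts are nonzero on $V'$. Then their levels are nonzero and $\fk$ is simple. So $\fj$ is of type I, or is $B(0,n)$, or is a Lie algebra.

\emph{Type I.} Let $M\subset V'$ be the subspace killed by $\fg_{+1}\otimes L$ in the representation $x^\ev$. It is nonzero, because that action factors through a finite dimensional exterior algebra. It is stable under $x^0$ and $x^\infty$. Apply Lemma \ref{lem:deep} to $x^0$ on $M$. For the resulting $a$, the vectors killed by some $\Pi^0_{a-l}\cdots\Pi^0_{a-1}$ form a proper subspace $M_1\subset M$, which is stable under $x^\infty$.

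Now apply the corestricted form of the lemma to $x^\infty$ on $M/M_1$. We get $v\in M$ and $a'$ with
\[
\Pi^0_{a-l}\cdots\Pi^0_{a-1}\,\Pi^\infty_{a'+1}\cdots\Pi^\infty_{a'+l}\,v\ne0\qquad\text{for all }l .
\]
Choose $N>|a|+|a'|$ so large that $x^0(m)v=x^\infty(-m)v=0$ for all $m\ge N$. For all $N'\geq N$ we then have
\[
\prod_{N\le|m|\le N'}\Pi_m\,v=\pm\prod_{N\le m\le N'}\Pi^0_{-m}\Pi^\infty_m\,v\ne0 .
\]
Lemma \ref{lem:nakayama} applies to $V'$, and (a) holds.

\emph{Lie algebras and $B(0,n)$.} We derive a contradiction. Here $\tilde\fj$ is a Kac--Moody (super)algebra without isotropic simple roots; let $e_i,f_i,h_i$ be its Chevalley generators. Its integrable highest weight modules are irreducible, with defining relations $f_i^{\Lambda(h_i)+1}v_\Lambda=0$, where $\Lambda$ is the highest weight \cite{k78,k90}.

The representation $x^0$ has a highest weight vector. For a Lie algebra this is \cite{dlm}. For $B(0,n)$, consider the vectors killed by $\fk\otimes t\C[t]$ and $\fg_{\bar1}\otimes t^a\C[t]$, a nonzero space for large $a$. If $a\ge2$, then $\fg_{\bar1}\otimes t^{a-1}$ acts on it by anticommuting operators, so we can lower $a$. For $a=1$ the space is a locally finite $\fg$-module, and so contains a highest weight vector.

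The same applies to $x^\infty$. As $V'$ is irreducible, it follows that $V'\cong S\otimes S'\otimes V''$. Here $x^0$ acts on an irreducible module $S$ of highest weight $\Lambda$, the part $x^\infty$ acts on an irreducible module $S'$ of lowest weight $-\Lambda'$, and $x^\ev$ and $\fj'\otimes L$ act on $V''$. Thus $S\otimes S'$ must be irreducible for the diagonal action of $\tilde\fj$.

We recall the well-known presentation of $S\otimes S'$. The tensor product of a Verma module and an opposite Verma module is generated by the product of their generators, and the only relation is its weight. Applying this also to the submodules of relations, we see that $S\otimes S'$ is generated by a vector $v$ of weight $\mu=\Lambda-\Lambda'$ with defining relations
\[
f_i^{\Lambda(h_i)+1}v=0,\qquad e_i^{\Lambda'(h_i)+1}v=0 .
\]
According to its level, $\mu$ is an extremal weight of an irreducible integrable module $Y$ which is of highest weight, of lowest weight, or an evaluation module at one point. An extremal vector is killed by $e_i$ or by $f_i$ for each $i$, and so satisfies these relations. Hence $S\otimes S'\cong Y$. But $S\otimes S'$ is infinite dimensional. It is neither restricted nor corestricted, because both levels are nonzero and so $e(m)v\ne0$ for $|m|\gg0$. This is the contradiction.
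\end{proof}

\section{Classification theorem}\label{sect:main}

We return to the superalgebras of Section \ref{sect:mod}, and begin with their even parts. Let $\fj_1,\dots,\fj_k$ be the simple ideals of $\fg_{\bar0}$.

\begin{corollary}\label{cor:even}
Every irreducible integrable $G'_{\bar0}$-module has the form $\bigotimes_i(S_i\otimes E_i)\otimes N$. Here $S_i$ is an irreducible integrable highest or lowest weight $\tilde\fj_i$-module, and $E_i$ is an irreducible evaluation module for $\fj_i$. The factor $N$ occurs only in type I, and is an irreducible module for $z\otimes L\oplus\C c$. At level zero the $S_i$ are trivial and $\dim N=1$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:structure} to $\fg_{\bar0}$ and $\fj=\fj_i$. Only (c) can occur. By Lemma \ref{lem:parts}, the finite dimensional algebra $\fj\otimes L/pL$ is spanned by elements acting locally nilpotently in $x^\ev$, namely root vectors and their conjugates. So it acts locally finitely. Its finite dimensional irreducible modules are evaluation modules \cite{cp86}.

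Together with \cite{dlm}, this shows that the module contains some $S_i\otimes E_i$, which is irreducible over $\tilde\fj_i$ \cite{cp87,li}. Hence $S_i\otimes E_i$ is a tensor factor, and we continue with the other ideals. At level zero $z\otimes L$ is central in the action, so it acts by scalars.
\end{proof}

Let $V$ be an irreducible integrable $G$-module. Any nonzero weight vector generates $V$ over $G'$. So $V$ has an irreducible $G'$-quotient $\bar V$, in which no weight vector dies. Sending a weight vector $v$ of $d$-eigenvalue $b+s$ to $\bar v\otimes t^s$ defines an embedding
\begin{equation}\label{eq:embed}
V\subset\bar V\otimes L .
\end{equation}

\begin{theorem}\label{thm:main}
Let $V$ be an irreducible zero-level integrable $G$-module, with no assumption on its weight spaces.
\begin{enumerate}
\item If $G$ is $\hat A(m,n)$ ($m\ne n$) or $\hat C(m)$, then $V$ is isomorphic to $\hat V^+(\psi,b)$ or $\hat V^-(\psi,b)$, where $b\in\C$ and $\psi$ is dominant with $\Gamma_\psi$ a group. All these modules are irreducible and integrable. Their weight spaces are finite dimensional if and only if $\psi(z\otimes I)=0$ for a nonzero ideal $I$ of $L$.
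\item If $\fg$ is of type II, then $V$ has finite dimensional weight spaces and is a loop module.
\end{enumerate}
\end{theorem}
\begin{proof}
Apply Theorem \ref{thm:structure} to $\bar V$. In case (c) the levels of $x^0$ and $x^\infty$ add up to zero. So both parts vanish by Lemma \ref{lem:parts}, and $\fg\otimes pL$ kills $\bar V$.

(1) In case (c), $\fg_{+1}\otimes L$ acts through a finite dimensional exterior algebra. It therefore kills a nonzero weight vector, and (a) holds too. So in all cases $\bar V\cong V^\pm(W)$. By Corollary \ref{cor:even}, $W=W(\psi)$ for a dominant $\psi$. The image of \eqref{eq:embed} contains some $w\otimes t^j$. Changing $b$ by $j$, we get $V\cong\hat V^\pm(\psi,b)$. The remaining statements follow from Proposition \ref{prop:modules}.

(2) In case (b), $W$ is finite dimensional by Corollary \ref{cor:even}, and is killed by $\fg_{\bar0}\otimes I$ for a nonzero ideal $I$. The infinite dimensional module $\Ind W$ then maps onto the finite dimensional module induced from $\fg_{\bar0}\otimes L/I$ to $\fg\otimes L/I$. This contradicts its irreducibility, so (c) holds. As in Corollary \ref{cor:even}, $\fg_{\bar0}\otimes L/pL$ acts locally finitely, and hence $\dim\bar V<\infty$. By \eqref{eq:embed} the weight spaces of $V$ are finite dimensional. So $V$ is a loop module by \cite{rz04}.
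\end{proof}

Comparing the extreme $\fh$-weight spaces gives the isomorphisms in (1). Two modules with the same sign and parameters $(\psi,b)$ and $(\psi',b')$ are isomorphic exactly when $b-b'\in\Gamma_\psi$ and $\psi'(h(m))=\gamma^m\psi(h(m))$ for some $\gamma\in\C^*$ and all $h$ and $m$. By Proposition \ref{prop:modules}, the two signs overlap precisely in the modules of \cite{wz}.

We next consider nonzero level. By \eqref{eq:embed}, every irreducible integrable $G$-module lies in $\bar V\otimes L$ for an irreducible integrable $G'$-module $\bar V$, so we state the result for $G'$.

\begin{theorem}\label{thm:nonzero}
Suppose that $\fg_{ss}$ is not simple. Let $W$ run through the modules of Corollary \ref{cor:even} of nonzero level.
\begin{enumerate}
\item In type I, the irreducible integrable $G'$-modules of nonzero level are the modules $V^\pm(W)$.
\item In type II, they are the modules $\Ind W$. Each of these is irreducible and determines $W$.
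\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:parts}, case (c) of Theorem \ref{thm:structure} forces level zero. This proves (1). In type II, an irreducible module of nonzero level embeds in some $E^*\otimes\Ind W=\Ind(E^*\otimes W)$. The module $E^*\otimes W$ has finite length by Corollary \ref{cor:even} and \cite{cp87,li}, and induction is exact. So our module embeds in $\Ind W_1$ with $W_1$ irreducible.

It now suffices to show that any nonzero homomorphism $\Ind W_2\to\Ind W_1$, with $W_1$ and $W_2$ irreducible, is induced by an isomorphism $W_2\to W_1$. Indeed, we may apply this to the composite of $\Ind W_2$ onto an irreducible quotient with an embedding of that quotient in some $\Ind W_1$.

If $W_2$ does not map into $W_1$, the PBW filtration gives a nonzero $G'_{\bar0}$-homomorphism
\[
W_2\to\Lambda^l(\fg_{\bar1}\otimes L)\otimes W_1\qquad(l\ge1).
\]
Choose $h\in\fh$, in a symplectic or $\mathfrak{sl}_2$ ideal of $\fg_{\bar0}$, which acts invertibly on $\fg_{\bar1}$. By Corollary \ref{cor:even} there are a nonzero $p\in L$ and a sign such that $h\lp{pt^{\pm m}}$ kills any given vector of $W_1$ or $W_2$ for $m\gg0$. On the other hand, for $m\gg0$ it maps a given finite dimensional $B\subset\fg_{\bar1}\otimes L$ injectively onto a space meeting $B$ trivially. So it is injective on $\Lambda^lB$. The homomorphism must therefore vanish, a contradiction.
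\end{proof}

\section{Concluding remarks}

Theorem \ref{thm:main} classifies all the irreducible zero-level integrable modules for every untwisted affine superalgebra other than $\hat A(n,n)$. The finiteness hypothesis of \cite{rz04} is redundant in type II, while that of \cite{wz} excludes exactly the irreducible modules in Proposition \ref{prop:modules}(3).

We have not treated $\hat A(n,n)$. The $\Z$-grading of $A(n,n)$ is not inner, and this affects Lemma \ref{lem:nakayama} and Step 4 of Theorem \ref{thm:split}. For $\hat A(0,n)$, $\hat B(0,n)$ and $\hat C(m)$ at nonzero level, Theorem \ref{thm:structure} applies, but we have not given a list of the modules.

\begin{thebibliography}{99}

\bibitem{cf} L. Calixto and V. Futorny, Highest weight modules for affine Lie superalgebras, arXiv:1804.02563.

\bibitem{cfr} L. Calixto, V. Futorny and H. Rocha, Harish-Chandra modules for map and affine Lie superalgebras, arXiv:2104.07517.

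\bibitem{ch86} V. Chari, Integrable representations of affine Lie-algebras, Invent. Math. 85 (1986), 317--335.

\bibitem{cp86} V. Chari and A. Pressley, New unitary representations of loop groups, Math. Ann. 275 (1986), 87--104.

\bibitem{cp87} V. Chari and A. Pressley, A new family of irreducible, integrable modules for affine Lie algebras, Math. Ann. 277 (1987), 543--562.

\bibitem{dlm} C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras, Adv. Math. 132 (1997), 148--166.

\bibitem{k77} V. G. Kac, Lie superalgebras, Adv. Math. 26 (1977), 8--96.

\bibitem{k78} V. G. Kac, Infinite-dimensional algebras, Dedekind's $\eta$-function, classical M\"obius function and the very strange formula, Adv. Math. 30 (1978), 85--136.

\bibitem{k90} V. G. Kac, Infinite dimensional Lie algebras, 3rd ed., Cambridge University Press, 1990.

\bibitem{kry} H. Kiamehr, S. Eswara Rao and M. Yousofzadeh, Zero-level integrable modules over twisted affine Lie superalgebras, arXiv:2601.22210.

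\bibitem{ll} J. Lepowsky and H. Li, Introduction to vertex operator algebras and their representations, Birkh\"auser, 2004.

\bibitem{li} H. Li, On certain categories of modules for affine Lie algebras, Math. Z. 248 (2004), 635--664.

\bibitem{rz04} S. Eswara Rao and K. Zhao, On integrable representations for toroidal Lie superalgebras, Contemp. Math. 343 (2004), 243--261.

\bibitem{wz} Y. Wu and R. B. Zhang, Integrable representations of affine $A(m,n)$ and $C(m)$ superalgebras, arXiv:1309.1533.

\bibitem{y} M. Yousofzadeh, Admissible modules over affine Lie superalgebras: the final step in the characterization, arXiv:2601.21614.

\end{thebibliography}

\end{document}
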